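\documentclass[a4paper]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\lambda}

\begin{document}
\title{Polyhedra with vertices on a ruled quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner asked which convex polyhedra can be realized with all their vertices on a given quadric. For the one-sheeted hyperboloid and the cylinder, Danciger, Maloni and Schlenker answered this under the hypothesis that the polyhedron meets the quadric only at its vertices. We remove the hypothesis: edges may lie on either side of the quadric, or on it. In both cases the possible $1$--skeleta are described by explicit decompositions of the graph and by linear inequalities. Together with the known results for the sphere, this settles Steiner's problem for every irreducible quadric. The main tool is a parameterization by dihedral angles of the generic convex polyhedra with vertices on a hyperbolic paraboloid.
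\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Polyhedra inscribed in a quadric}

In 1832 Steiner \cite[Problem 77]{Ste} asked which convex polyhedra have a combinatorially equivalent copy with all vertices on a sphere, or on some other quadric. The question is projective, and $\RP^3$ contains three irreducible quadric surfaces: the sphere, the one-sheeted hyperboloid $H$, and the cone $C$. A cylinder is a cone with apex at infinity. As in the earlier work, pairs of planes are not considered.

\begin{defi}
A \emph{polyhedron} $P\subset\RP^3$ is a three-dimensional convex polytope in some affine chart. It is \emph{inscribed} in a quadric $Q$ if its vertices lie on $Q$. It is \emph{strictly inscribed} if $P\cap Q$ contains no other point.
\end{defi}

The case of the sphere is understood. Hodgson, Rivin and Smith \cite{HRS,Riv} characterized the strictly inscribed polyhedra, and H.~Chen and Schlenker \cite{CS} characterized the others. For the ruled quadrics, Danciger, Maloni and Schlenker \cite{DMS} proved that a graph is realized by a polyhedron strictly inscribed in $H$, or in $C$, exactly when it is Hamiltonian and is realized by a polyhedron strictly inscribed in the sphere. The non-strict problems for $H$ and $C$ are singled out in \cite{CS} as what remains of Steiner's question. We solve both. The combinatorial terms below are defined in Section~\ref{s:defs}.

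\begin{theorem}\label{t:H}
A $3$--connected planar graph is the $1$--skeleton of a polyhedron inscribed in the hyperboloid if and only if it is an admissible necklace or is prismatic.
\end{theorem}

\begin{theorem}\label{t:C}
A $3$--connected planar graph $\Gamma$ is the $1$--skeleton of a polyhedron inscribed in the cone if and only if one of the following holds:
\begin{enumerate}
\item $\Gamma$ is Hamiltonian and is realized by a polyhedron strictly inscribed in the sphere;
\item $\Gamma$ is an admissible drum, or has a vertex adjacent to all the others;
\item $\Gamma$ is prismatic, or is an admissible double patch.
\end{enumerate}
\end{theorem}

Condition (2) restates the criterion of \cite{CS} for non-strict inscription in the sphere. Condition (3) never holds for a triangulation. In contrast with the strict case, the two ruled quadrics are no longer equivalent. Appendix~\ref{s:ex} gives a simplicial polyhedron inscribed in $H$ whose graph cannot be inscribed, in any way, in the cone or the sphere.

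\subsection{Ladders, patches and necklaces}\label{s:defs}

A \emph{cap} is a polygon dissected by non-crossing diagonals; a single edge also counts as a cap. A \emph{ladder} consists of two disjoint paths, the \emph{rails}, joined by non-crossing edges, the \emph{rungs}, so that every vertex is on a rung. A rail may be a single vertex. The faces of a ladder are triangles and quadrilaterals. The first and last rungs are the \emph{end rungs}, and the vertices of a rail other than its ends are \emph{inner}.

If the rails are cycles instead (an edge traversed twice is allowed), the ladder is \emph{closed}. Gluing a cap to each rail of a closed ladder gives a \emph{drum}. A drum is \emph{prismatic} if all the faces of its ladder are quadrilaterals.

Take a ladder whose rails run from $T$ to $R$ and from $L$ to $B$. If $T\ne R$, glue to the first rail a cap bounded by that rail and an edge $TR$. Do the same with the second rail. The result is a \emph{patch}. Its boundary $TLBR$ is its \emph{frame}, with \emph{corners} $T,L,B,R$. The \emph{sides} of the frame are $TL$, $RB$ and, when their ends are distinct, $TR$ and $LB$. A patch with four distinct corners may be given a \emph{collar}, which is a ring of four quadrilaterals around it. The frame is then the outer boundary of the collar.

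\begin{defi}
A \emph{necklace} of length $k\ge1$ is a graph on the sphere made of the following pieces, indexed by $m\in\mathbb Z/k$ (Figure~\ref{f:neck}).
\begin{itemize}
\item Disjoint \emph{beads}. Bead $m$ is either a single vertex $L_m=T_m=B_m=R_m$, or a ladder with upper rail from $L_m$ to $T_m$ and lower rail from $B_m$ to $R_m$. If $k=1$, these four vertices must be distinct.
\item Patches, possibly collared. Patch $m$ has frame $T_mL_{m+1}B_{m+1}R_m$.
\item An \emph{upper cap}, bounded by the upper rails and the sides $T_mL_{m+1}$, and a \emph{lower cap}, bounded by the lower rails and the sides $R_mB_{m+1}$.
\end{itemize}
The \emph{block} $V_m$ consists of the vertices of bead $m$ and of the rails of patches $m-1$ and $m$ that are adjacent to it.
\end{defi}

\begin{figure}[h]
\begin{tikzpicture}
\draw (-.6,1)--(9.1,1) (-.6,-1)--(9.1,-1);
\draw (0,1)--(0,-1)--(1.3,1)--(1.8,-1) (3,1)--(3,-1);
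\draw[very thick] (3,1) rectangle (6,-1);
\draw (3,1)--(3.8,0)--(3,-1) (6,1)--(5.2,.3)--(5.2,-.3)--(6,-1);
\draw (6,1)--(3.8,0)--(5.2,.3) (3.8,0)--(5.2,-.3);
\draw (6,1)--(7.2,-1)--(8.5,1)--(8.5,-1);
\node[above] at (0,1) {$L_m$}; \node[above] at (3,1) {$T_m$};
\node[above] at (6,1) {$L_{m+1}$}; \node[above] at (8.5,1) {$T_{m+1}$};
\node[below] at (0,-1) {$B_m$}; \node[below] at (3,-1) {$R_m$};
\node[below] at (6,-1) {$B_{m+1}$}; \node[below] at (8.5,-1) {$R_{m+1}$};
\end{tikzpicture}
\caption{Two beads of a necklace and the patch between them. The frame is thick.}\label{f:neck}
\end{figure}

A real weighting $\theta$ of the edges has the \emph{standard signs} if it is negative on rungs and positive on the other edges. It is \emph{balanced} at a vertex if the weights there sum to zero. For a set $S$ of vertices, $\theta(\delta S)$ denotes the total weight of the edges with exactly one end in $S$.

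\begin{defi}
A weighting of a necklace with $N$ vertices is \emph{admissible} if:
\begin{enumerate}
\item[(i)] It has the standard signs on the edges that are not sides. On a \emph{double side} (an edge that is a side twice) it is positive if that edge is the whole upper or lower cap, and negative otherwise.
\item[(ii)] It is balanced at every vertex.
\item[(iii)] $\theta(\delta S)>0$ whenever $S$ is a union of consecutive blocks and $2\le|S|\le N-2$.
\end{enumerate}
The edges of a collar are exempt from (i), and its eight vertices from (ii). A necklace is \emph{admissible} if it has an admissible weighting.
\end{defi}

A drum is \emph{admissible} if it has a balanced weighting with the standard signs. A patch without collar is \emph{admissible} if the edges off its frame have a weighting with the standard signs that is balanced at the inner vertices. An \emph{admissible double patch} consists of two admissible patches, each with four distinct corners, and four edges joining corresponding corners. Once the decomposition is given, admissibility is a linear program of polynomial size.

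\subsection{A parameterization by dihedral angles}

A polyhedron inscribed in a quadric is \emph{generic} if no two vertices of a face lie on a common line of the quadric. In Section~\ref{s:geom} we define the dihedral angles of a generic polyhedron inscribed in $H$. We also attach a necklace to each such polyhedron that misses some tangent plane of $H$. These are the generic polyhedra in $\R^3$ with vertices on the paraboloid $z=xy$.

\begin{theorem}\label{t:angles}
Let $\N$ be a $3$--connected necklace without collars, with at least five vertices. The dihedral angles define a homeomorphism from the space of generic polyhedra with necklace $\N$, modulo $\mathrm{PSL}(2,\R)\times\mathrm{PSL}(2,\R)$, onto the convex cone of admissible weightings of $\N$.
\end{theorem}

When all beads are single vertices, the sides form a Hamiltonian cycle. Theorem~\ref{t:angles} is then the parameterization of ideal anti-de Sitter polyhedra in \cite{DMS}, and we quote the existence statement in that case. The extensions of \cite{DMS} to Delaunay decompositions \cite{DMS2} and to hyperideal polyhedra \cite{QCS} concern configurations whose edges are all spacelike. We do not parameterize the non-generic polyhedra, or those that meet every tangent plane. For these we determine only the graphs.

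\subsection{Strategy of the proofs and organization}

Section~\ref{s:geom} reads the necklace off the curves $\partial P\cap H$. Theorem~\ref{t:angles} is then proved by the continuity method, as in \cite{Riv,DMS}. Properness (Section~\ref{s:proper}) comes from a maximum principle for one of the two rulings. The equation used there is a nonlinear form of the one defining the discrete quadratic differentials of Lam and Pinkall \cite{LP}.

Local rigidity (Section~\ref{s:rigid}) combines Alexandrov's theorem with the duality between metric and angle deformations from \cite{DMS}. Uniqueness is obtained by Cauchy's sign count. Condition (iii) is proved in Section~\ref{s:nec} by a computation modelled on Birkhoff's contraction property of positive matrices \cite{Bir}. Section~\ref{s:top} shows that the relevant space of weightings is connected. Sections~\ref{s:null} and~\ref{s:cone} treat edges lying on the quadric and prove Theorems~\ref{t:H} and~\ref{t:C}.

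\section{The geometry of the hyperboloid}\label{s:geom}

\subsection{Planes and faces}\label{s:faces}

Identify $\R^4$ with $\R^2\otimes\R^2$. Write $[\cdot,\cdot]$ for the determinant on $\R^2$, and set $\langle a\otimes b,a'\otimes b'\rangle=[a,a'][b,b']$. Then $H\cong\RP^1\times\RP^1$ is the set of pure tensors, and $G=\mathrm{GL}^+(2,\R)\times\mathrm{GL}^+(2,\R)$ acts on it.

An inscribed polyhedron $P$ lifts to a pointed cone generated by vectors $v_i=a_i\otimes b_i$. A pair $ij$ is \emph{red}, \emph{blue} or \emph{null} according as $\langle v_i,v_j\rangle$ is positive, negative or zero. A point $v$ of $P$ is coloured by the sign of $\langle v,v\rangle$. A reflection in one factor exchanges red and blue.

Every linear form is $a\otimes b\mapsto[Ma,b]$ for some matrix $M$. Its plane is tangent to $H$ if $\det M=0$, and otherwise meets $H$ in the graph of $M$. We say that $M$ \emph{supports} $P$ if the form is non-negative on $P$. Each face $F$ has a supporting matrix $M_F$, unique up to a positive factor.

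In the rest of this section $P$ is generic, so $\det M_F\neq0$. For the vertices of $F$ write $M_Fa_i=\la_ib_i$. Then
\begin{equation}\label{e:det}
\det M_F=c_{ij}\la_i\la_j,\qquad c_{ij}:=[b_i,b_j]/[a_i,a_j].
\end{equation}
Two vertices of $F$ are \emph{on the same branch} if their $\la$'s have the same sign. Such a pair has the colour given by the sign of $\det M_F$, and the other pairs have the opposite colour.

If all vertices are on one branch, then $F$ meets $H$ only at its vertices. Otherwise $F$ is \emph{mixed}. In a chart containing $F$, the conic is then a hyperbola with vertices on both branches. By convexity each branch carries at most two of them. Two vertices on the same branch span an edge, and $F\cap H$ consists of the vertices and of the arcs of the conic joining such pairs.

\subsection{Dihedral angles}\label{s:angles}

Let $ij$ be an oriented edge with left face $F$ and right face $F'$. Use primes for the data of $F'$. All bases $(a_i\otimes b_i,a_j\otimes b_j,a_i\otimes b_j,a_j\otimes b_i)$ define the same orientation of $\R^4$. On the last two vectors, the forms $M_F,M_{F'}$ have determinant $-[b_i,b_j]^2(\la_i\la_j'-\la_j\la_i')$. Hence, for a suitable orientation of $\RP^3$, convexity along the edge means that
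\begin{equation}\label{e:ccw}
\la_i\la_j'-\la_j\la_i'>0 .
\end{equation}
Thus $(\la_i,\la_j)$ turns counterclockwise, by less than $\pi$, along the segment from $M_F$ to $M_{F'}$. It crosses a coordinate axis once for each tangent plane that supports $P$ along the edge. Let $\nu\in\{0,1,2\}$ be the number of such planes.

Put $\sigma_{F,i}=\det M_F/\la_i^2=c_{ij}\la_j/\la_i$. The \emph{multiplier} and the \emph{dihedral angle} of the edge are
\[
\mu_{ij}=\frac{\sigma_{F',i}}{\sigma_{F,i}}=\frac{\la_i\la'_j}{\la_j\la'_i},\qquad \theta_{ij}=\tfrac12\log|\mu_{ij}| .
\]
They do not depend on the orientation of the edge. For strictly inscribed $P$, $\theta$ is the angle used in \cite{DMS}. The following facts are immediate.
\begin{enumerate}
\item[(a)] $\theta$ is balanced at every vertex.
\item[(b)] $\mu$ has sign $(-1)^\nu$. If $\nu=0$, then $\theta_{ij}$ has the sign of $\la_i\la_j$. If $\nu=2$, it has the opposite sign.
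\item[(c)] The \emph{transition} $M_F^{-1}M_{F'}$ has eigenvectors $a_i,a_j$, and the ratio of its eigenvalues is $\mu_{ij}$.
\end{enumerate}

\subsection{The necklace of a generic polyhedron}

\begin{prop}\label{p:neck}
Suppose that some tangent plane supports $P$. After possibly exchanging the colours, $P$ determines a necklace without collars, and its dihedral angles satisfy {\rm(i)} and {\rm(ii)}.
\end{prop}

\begin{proof}
\emph{Blocks and sides.} A supporting tangent plane $[a_0,a][b_0,b]=0$ contains at most one vertex on each of its two lines, by genericity. Moving $a_0$ and $b_0$ slightly makes it disjoint from $P$. Put such a plane at infinity. Then $v_i=(1,x_i)\otimes(1,y_i)$, and we view the vertices as points $(x_i,y_i)$ of a plane.

The vertex set \emph{splits} if it is the union of two non-empty parts, one strictly southwest of the other. It \emph{splits skewly} if the same holds with northwest. It cannot do both, so after a reflection we may assume that it does not split skewly. Split it as far as possible, into blocks $V_1,\dots,V_k$ ordered from southwest to northeast.

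The tangent plane at $(p,q)$ is $(x-p)(y-q)=0$. So the tangent planes that miss $P$ are those at the points of $k$ open rectangles in $H$, which we call \emph{gaps}. Gap $m<k$ lies between $V_m$ and $V_{m+1}$, and gap $k$ contains $(\infty,\infty)$. By the first paragraph, the closed gaps account for all supporting tangent planes.

By genericity, $V_m$ has a unique leftmost, top, bottom and rightmost vertex $L_m,T_m,B_m,R_m$. The tangent planes at the four corners of gap $m$ support $P$ along $T_mL_{m+1}$ and $R_mB_{m+1}$, which are red edges, and along $T_mR_m$ and $L_{m+1}B_{m+1}$, which are blue edges or single vertices. These edges are the sides, and $\nu$ counts how many times an edge is a side. If $|V_m|>1$, then $T_m\neq R_m$ and $L_m\ne B_m$, since $V_m$ does not split. If $k=1$, the four corners are distinct.

\emph{The curves.} If $x(L_m)<p<x(R_m)$, the line $x=p$ of $H$ lies in no supporting plane. It therefore meets the interior of $P$, and meets $\partial P$ in exactly two points. The same holds for the lines $y=q$. Hence $\partial P\cap H$ has one component $\gamma_m$ for each block. It is either a point, or a Jordan curve through the vertices of $V_m$ made of four monotone arcs $L_mT_m$, $T_mR_m$, $R_mB_m$, $B_mL_m$. We call these the NW, NE, SE and SW arcs. The red sides connect all the other curves to $\gamma_m$. So the blue side of a Jordan curve $\gamma_m$ is a disc in $\partial P$ containing no vertex in its interior.

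\emph{The cyclic order.} Let $f(x,y)=[M(1,x),(1,y)]$, where $M$ supports $P$ along an edge $ij$. At the vertex $i$,
\[
-\nabla f=(c_{ij}\la_j,-\la_i).
\]
Travel once around $\gamma_m$ on its red side, following this vector. Along an arc of $\gamma_m$ it is the outward normal of $P\cap H$, so it stays in the quadrant after which the arc is named. When we cross a red edge, it turns in a fixed sense, by \eqref{e:ccw}. It is parallel to an axis exactly at the red sides. It points north at $T_mL_{m+1}$, east at $R_mB_{m+1}$, south at $B_mR_{m-1}$ and west at $L_mT_{m-1}$. So these sides leave $\gamma_m$ in this cyclic order, with the same sense for all $m$. Here a double side counts as two parallel edges.

\emph{The pieces.} It follows that the curves and the sides cut $\partial P$ into the following discs, some of which may degenerate to an edge.
\begin{itemize}
\item A red disc along all the NW arcs, and one along all the SE arcs.
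\item For each $m$, a red disc bounded by the NE arc of $\gamma_m$, the SW arc of $\gamma_{m+1}$ and two red sides.
\item Inside each Jordan curve $\gamma_m$, a blue disc between the two blue sides, and a blue disc between each blue side and its NE or SW arc.
\end{itemize}
Each remaining edge lies in one of these discs and has its colour. Two vertices on a NW or SE arc form a red pair, and two on a NE or SW arc form a blue pair. So in a disc bounded by two arcs and two sides, every edge goes from one arc to the other. An inner vertex of an arc lies on a mixed face, so it has edges of both colours, and is therefore on such an edge.

By Section~\ref{s:faces}, consecutive vertices of $\gamma_m$ are adjacent. Replacing the arcs by the corresponding paths, we obtain a necklace whose ladder faces are exactly the mixed faces.

In a ladder face, an edge has its ends on different branches exactly when it is a rung. In a cap face, all vertices are on one branch. A double side is one of three things: the upper or lower cap, which is then a rung of both adjacent faces; the edge between two beads that are single vertices; or a bead with a single rung. In the last two cases its ends are on the same branch. So (i) and (ii) follow from (b) and (a).
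\end{proof}

Putting another gap at infinity only shifts the indices. The curves $\gamma_m$ and the gaps vary continuously among generic polyhedra, so a small perturbation of $P$ does not change the rails or the frames.

\subsection{Drums}

\begin{prop}\label{p:drum}
If no tangent plane supports $P$, then its graph is an admissible drum. Every admissible drum is an admissible necklace of length one.
\end{prop}

\begin{proof}
The supporting matrices form a connected set, so we may assume that they all have positive determinant. By (b), $\theta$ is positive on red edges and negative on blue edges. By (a), every vertex has edges of both colours. The plane $\langle v_i,\cdot\rangle=0$ passes through $v_i$, so the blue edges at $v_i$ are consecutive.

Every face has zero or two blue edges. The blue edges are therefore the rungs of disjoint closed ladders that cover all the vertices. Each rail runs along a component of $\partial P\cap H$. Every line of $H$ meets the interior of $P$, so $\partial P\cap H$ is a double cover of a circle and has at most two components. Hence there is just one closed ladder, and the graph is an admissible drum.

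A closed ladder has either a quadrilateral face, or two adjacent triangles based on different rails. Regard this quadrilateral, with its diagonal if any, as a patch whose sides $TR$ and $LB$ are rungs of the closed ladder. The rest of the ladder is a bead. Conditions (i) and (ii) are inherited, and (iii) is empty.
\end{proof}

\section{Properness}\label{s:proper}

Let $P_n$ be generic polyhedra with $N\ge5$ vertices and the same necklace, in which no bead is a single vertex. Suppose that their angles converge to $\theta$. A block is \emph{shrinking} if it has two vertices and $\theta$ vanishes on the edge joining them. Define the \emph{reduced} weighted graph as follows. Delete the edges of weight zero that are not sides, contract the shrinking blocks, and merge the two edges of each resulting digon, adding their weights.

\begin{lemma}\label{l:proper}
Assume that $V_k$ is not shrinking, and that $\theta$ satisfies {\rm(i)} on all rail edges and sides other than shrinking blocks. Assume also that the reduced graph is a necklace with an admissible weighting. Then, modulo $G$, a subsequence of $P_n$ converges to a generic polyhedron with this necklace and these angles.
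\end{lemma}

\begin{proof}
We pass to subsequences freely. Call an edge \emph{bent} if its multiplier does not tend to $1$. By (b), all rail edges and sides are bent, except the shrinking blocks.

Use the chart of Proposition~\ref{p:neck}, normalized so that
\[
x(L_1)=0,\qquad x(T_k)=1,\qquad x(R_k)=2 .
\]
The coordinate $x$ increases along each rail of a patch. It also increases along the \emph{upper path} from $L_1$ to $T_k$ and the \emph{lower path} from $B_1$ to $R_k$, which run along the two caps of the necklace.

\emph{Step 1: an equilibrium equation.} Fix a vertex $i$, and put $\xi=1/(x-x_i)$ and $\eta=1/(y-y_i)$. The conic of a face $F$ at $i$ is a line $\eta=\xi/\sigma_{F,i}+\mathrm{const}$. The lines of the two faces at an edge $ij$ meet at the point $j$. Going around $i$ gives
\begin{equation}\label{e:eq}
\sum_j\frac{w_{ij}}{x_j-x_i}=0,\qquad w_{ij}=\frac1{\sigma_{F,i}}-\frac1{\sigma_{F',i}}=\frac{\la_i\la_j'-\la_j\la_i'}{c_{ij}\la_j\la_j'} .
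\end{equation}
Up to a factor depending only on $i$, $|w_{ij}|$ is comparable to $|\mu_{ij}-1|$, uniformly in $n$. By \eqref{e:ccw}, the term of $j$ has the sign of $y_j-y_i$ unless $\la_j\la_j'<0$. In that case the tangent plane at $(x_j,y_i)$ supports $P_n$. Hence $i\in\{T_m,B_{m+1}\}$ and $j\in\{R_m,L_{m+1}\}$ for some $m$, and we call the term \emph{exceptional}.

\emph{Step 2: the transitions are bounded.} Let $\Lambda_n$ be the maximum of $|\mu_{ij}-1|/|x_i-x_j|$ over all edges, and suppose that $\Lambda_n\to\infty$. Call an edge \emph{strong} if its ratio is comparable to $\Lambda_n$. Fix a strong edge, and let $S$ be the set of vertices within $x$--distance $O(1/\Lambda_n)$ of it. Then $S$ is an interval for the $x$--order, and every bent edge inside $S$ is strong. The strong terms of \eqref{e:eq} at any vertex must cancel to leading order. In particular $|S|\ge3$.

Among the vertices of $S$ that are on strong edges, let $h$ be the highest and $l$ the lowest. At each of them some strong term is exceptional. By the normalization, $S$ cannot contain $T_k$ together with $L_1$ or $R_k$. Therefore $h\in\{T_m,B_{m+1}\}$ and $R_m\in S$ for some $m<k$. In particular $R_k\notin S$, since otherwise $T_k\in S$. It follows that $l\in\{T_{m'},B_{m'+1}\}$ and $L_{m'+1}\in S$ for some $m'$ with $0\le m'<k$, where $l=B_1$ if $m'=0$.

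Let $V_r$ be the last block meeting $S$, and suppose that $R_r\notin S$. Then $r>m$ and $L_r\in S$. There are two cases. If $h=B_r$, then $B_r\ne R_r$, so $V_r$ is not shrinking and $L_rB_r$ is strong. If $h\neq B_r$, then $T_{r-1}\in S$ and $L_rT_{r-1}$ is strong. In both cases $L_r$ is on a strong edge and is higher than $h$, a contradiction. So $R_r\in S$. The symmetric argument with $l$ shows that the first block meeting $S$ has its leftmost vertex in $S$. Hence $S$ is a union of consecutive blocks, not including $V_k$. As $|S|\ge3$, admissibility of the reduced graph gives $\theta(\delta S)>0$.

Now rescale $x$ so that $S$ tends to $0$ and all other vertices tend to $\infty$. By (c), the transition across an edge of $\delta S$ tends to $\mathrm{diag}(1,\lim\mu)$ in $\mathrm{PGL}(2,\R)$. The edges of $\delta S$ form closed walks in the dual graph, and along each of them the product of the transitions is trivial. So $\theta(\delta S)=0$, a contradiction. Thus $\Lambda_n$ is bounded, and by (c) so are the transitions.

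\emph{Step 3: the limit is pointed.} Keep $a_i=(1,x_i)$ and take $b_i$ of unit length. Use the second factor of $G$ to fix $M_F$ for one face. After scaling, all the $M_F$ converge to invertible matrices, and the $v_i$ converge. The ends of a bent edge $ij$ have distinct limits in $x$. The two limit forms at that edge are independent, with common kernel $\operatorname{span}(v_i,v_j)$. The only null lines in this span are $\R v_i$ and $\R v_j$.

Apply this to $L_1T_k$ and $T_kR_k$. The common kernel of all the limit forms is then $0$ or $\R v_{T_k}$. In the second case, every bent edge has an end at $x=1$. The upper path ends at $x=1$, so it is a single edge. The edge $B_1R_k$ is bent, so $x(B_1)\to1$, and the lower path is also a single edge. Every patch rail then joins $L_1$ to $B_1$ or $T_k$ to $R_k$, and is a single edge for the same reason. This gives $N=4$, which is excluded. So the limit forms define a pointed cone containing all the $v_i$.

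\emph{Step 4: the limit polyhedron.} Suppose that two vertices of a face have the same limit in $x$. Their limits are then the same point of $H$, and the same ray by Step~3. So they are on the same branch, and hence on one of the monotone paths above. The edges of those paths are bent, apart from shrinking blocks. Thus the two vertices form a shrinking block.

In particular, each of the two faces at $T_kR_k$ keeps three distinct vertices, and the limit vertices span $\R^4$. If the ends of a shrinking block did not merge, the limit forms at that edge would be opposite, because $\nu=2$ and $\mu\to1$. The limit would then be flat, which it is not. So these ends do merge. Across a deleted edge, the two limit planes coincide.

The limits of the faces are therefore convex polygons inscribed in non-degenerate conics, apart from the digons. By radial projection from an interior point, they tile the boundary of the limit polyhedron without overlap. Multipliers of merged edges multiply, by (c). Every edge of the reduced graph has multiplier different from $1$, by (b) and (i). So the faces of the limit are exactly those of the reduced graph. The limit is generic and has the stated angles. Its curves $\gamma_m$ and gaps are the limits of those of $P_n$, so it has the stated necklace.
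\end{proof}

\section{Rigidity}\label{s:rigid}

\subsection{Directions as coordinates}

Here we treat $H$ and $C$ together, using the model of \cite[\S2]{DMS}. Let $\mathcal B=\R+\R\kappa$, with $\kappa^2=1$ for $H$ and $\kappa^2=0$ for $C$. Identify $\R^4$ with the Hermitian $2\times2$ matrices over $\mathcal B$. Every point of the quadric, except the apex of $C$, is $\pm\zeta\zeta^*$, where $\zeta$ belongs to a basis of $\mathcal B^2$. For $H$ we have $\mathcal B=\R\times\R$ and $\zeta=(a,b)$.

Put $z_{ij}=[\zeta_i,\zeta_j]$. The \emph{direction} of the pair $ij$ is the real line in $\mathcal B$ spanned by $z_{ij}$. For $H$ this is the slope $c_{ij}\in\RP^1$. The pair is null exactly when $z_{ij}\bar z_{ij}=0$. Expanding a determinant shows that four points are coplanar if and only if
\begin{equation}\label{e:flat}
\operatorname{Im}(z_{12}z_{34}\bar z_{23}\bar z_{41})=0 .
\end{equation}
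For $H$ and non-null pairs, this reads $c_{12}c_{34}=c_{23}c_{41}$.

We use Alexandrov's infinitesimal rigidity theorem \cite[Ch.~10]{Ale} in the following form. Let $\T$ be obtained by triangulating the faces of a convex polyhedron by diagonals. If $\omega_{ij}=\omega_{ji}$ is supported on $\T$ and $\sum_j\omega_{ij}v_j\in\R v_i$ for all $i$, then $\omega=0$.

\begin{lemma}\label{l:dir}
Let $P$ be inscribed in $H$ or $C$, with no vertex at the apex, and let $\T$ be as above. The map from $(\zeta_i)$ to the directions of the edges of $\T$ is a submersion at $P$.
\end{lemma}

\begin{proof}
Otherwise there is a non-trivial relation $\sum\omega_{ij}\operatorname{Im}(\bar z_{ij}\,dz_{ij})=0$. Replacing each $d\zeta_i$ by $\kappa\,d\zeta_i$ shows that the real part vanishes too. Hence $\sum_j\omega_{ij}\bar z_{ij}\zeta_j=0$ for each $i$. In a basis where $\zeta_i=(1,0)$, this says that the second column of the Hermitian matrix $\sum_j\omega_{ij}\zeta_j\zeta_j^*$ is zero. That matrix is thus a real multiple of $\zeta_i\zeta_i^*$. Alexandrov's theorem gives $\omega=0$.
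\end{proof}

A \emph{belt} is a cyclic sequence of quadrilateral faces, each of which meets its two neighbours in opposite null edges.

\begin{lemma}\label{l:perturb}
Let $P$ be as in Lemma~\ref{l:dir}, and choose one face in each belt. Arbitrarily close to $P$ there is a generic inscribed polyhedron with the same graph, except that each chosen face may acquire a diagonal.
\end{lemma}

\begin{proof}
The plane of a face with a null pair meets the quadric in two lines, each containing at most two vertices. So the face is a triangle, a quadrilateral with null diagonals, or a quadrilateral with two opposite null edges.

By Lemma~\ref{l:dir} we may perturb the null directions in $\T$ freely, while fixing all the others. By \eqref{e:flat}, only faces of the third kind can cease to be planar. Such a face stays planar if the directions of its two null edges satisfy a certain M\"obius relation. These faces form open chains and belts. We can solve the relations successively along each open chain, and along each belt minus its chosen face, with all directions non-null. Every triangle of $\T$ then has non-null edges, so the result is generic.
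\end{proof}

\subsection{Local and global rigidity}

\begin{lemma}\label{l:open}
Let $P$ be generic, with necklace $\N$ and angles $\theta$. Let $\N'$ be obtained by adding non-crossing diagonals to faces of $\N$. Let $\theta'$ be a balanced weighting of $\N'$, close to $\theta$, with the standard signs on the new edges. Then $\theta'$ is realized by a polyhedron near $P$ with necklace $\N'$.
\end{lemma}

\begin{proof}
Let $\T$ refine $\N'$. For a triangle $F=ijl$, \eqref{e:det} gives $\sigma_{F,i}=c_{ij}c_{il}/c_{jl}$. So the angles on $\T$ are linear functions of the numbers $\log|c_e|$. They vanish exactly when $|\sigma_{F,i}|$ depends only on $i$, that is, when $\log|c_{ij}|=s_i+s_j$ for some numbers $s_i$. This kernel has dimension $N$, so the linear map is onto the balanced weightings of $\T$.

By Lemma~\ref{l:dir}, some configuration near $P$ has angles $\theta'$, extended by zero. It is flat along the diagonals of weight zero. It is strictly convex along the other diagonals, by \eqref{e:ccw} and the choice of signs. Hence its convex hull has necklace $\N'$.
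\end{proof}

\begin{lemma}\label{l:unique}
Two generic polyhedra $P,\tilde P$ with the same necklace and the same angles are equivalent under $G$.
\end{lemma}

\begin{proof}
Suppose first that they are simplicial. The necklace determines the $x$--order of the ends of each edge. Use $\xi,\eta$ at a vertex $i$, as in Section~\ref{s:proper}. For a face $F=ijl$ put
\[
r_{F,i}=(\tilde\xi_l-\tilde\xi_j)/(\xi_l-\xi_j)>0 .
\]
The multipliers agree, so $\tilde\sigma_{F,i}/\sigma_{F,i}$ does not depend on $F$. The closing conditions of the polygon $(\tilde\xi_j,\tilde\eta_j)$ therefore give
\[
\sum_j\rho_{ij}(\eta_j,\xi_j,1)=0,\qquad \rho_{ij}=r_{F,i}-r_{F',i}.
\]
In the affine coordinates $(x-x_i,\,y-y_i,\,(x-x_i)(y-y_i))$, the edge vector $ij$ of $P$ is $\langle v_i,v_j\rangle(\eta_j,\xi_j,1)$. So the numbers $\rho_{ij}/\langle v_i,v_j\rangle$ are the coefficients of a linear relation among the edge vectors at $i$. By strict convexity, they either all vanish or change sign at least four times around $i$.

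The ratio $r_{F,i}/r_{F',i}$ compares the $x$--cross-ratios of $F\cup F'$ in $P$ and in $\tilde P$, and it is unchanged when the edge is reversed. Hence $\rho_{ij}$ and $\rho_{ji}$ have the same sign. Cauchy's lemma \cite[Ch.~2]{Ale} says that a non-empty signed simple plane graph has a non-isolated vertex with at most two sign changes. So $\rho=0$. The $x$--cross-ratios agree, hence so do the $y$--cross-ratios, and the polyhedra are equivalent.

In general, triangulate the faces and give the diagonals small weights with the standard signs. If the graph is not bipartite, balance can be restored on the old edges. If it is bipartite, this is possible provided that the diagonals within the two vertex classes have equal total weight. That can be arranged, since every face has diagonals in both classes. Now apply Lemma~\ref{l:open} to $P$ and $\tilde P$, use the simplicial case, and let the perturbation tend to zero.
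\end{proof}

\section{Necessary conditions on the dihedral angles}\label{s:nec}

\begin{prop}\label{p:cut}
The angles of a generic polyhedron with a necklace satisfy {\rm(iii)}.
\end{prop}

\begin{proof}
Let $S$ be as in (iii). Put at infinity the gap preceding $S$, so that $S$ lies southwest of its complement. Using $G$, we may then arrange that
\[
a_i=(1,u_i),\ b_i=(1,t_i)\quad(i\in S),\qquad a_j=(u_j,1),\ b_j=(t_j,1)\quad(j\notin S),
\]
where on each of the two sets $u$ ranges in $[-\rho,\rho]$ and $t$ in $[-\rho',\rho']$, with $0<\rho,\rho'<1$. Each extreme value is taken exactly once on each set. Put $r=\rho\rho'$, and for a matrix $M$ define
\[
n(M)=(n_1,n_2)=(M_{11}+rM_{22},\ rM_{11}+M_{22}).
\]
Let $ij$ be an edge with $i\in S$ and $j\notin S$. Put $p=t_iu_j$ and $q=t_ju_i$, so that $|p|,|q|\le r$. If $Ma_i=\la_ib_i$ and $Ma_j=\la_jb_j$, a direct computation gives
\[
(1-u_iu_j)\,n(M)=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\begin{pmatrix}\la_i\\ \la_j\end{pmatrix},\qquad
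\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\begin{pmatrix}1-rp&r-q\\ r-p&1-rq\end{pmatrix}.
\]
This matrix has non-negative entries and determinant $D=(1-r^2)(1-pq)>0$.

The edges of $\delta S$, crossed from left to right, form closed walks in the dual graph. Let $M$ run along the corresponding closed polygons of supporting matrices. Both $\la=(\la_i,\la_j)$ and $n$ turn counterclockwise. All pairs between $S$ and its complement are red, so by \eqref{e:det} the quadrant of $\la$ does not jump when we pass from one edge to the next.

We claim that $n$ is always in the same quadrant as $\la$. This is clear in the first and third quadrants. If $\la_i=0$, then $[a_i,a][b_j,b]$ has constant sign on $P$. This forces $u_i$ and $t_j$ to be extreme values of the same sign. So $q=r$ and $n_1=0$. Similarly, $\la_j=0$ implies $n_2=0$. Finally, while $\la$ is in the second quadrant, $n$ stays in the half-plane $n_2>n_1$. It cannot turn in a half-plane forever, so it passes monotonically from the positive $n_2$--axis to the negative $n_1$--axis. The fourth quadrant is symmetric. This proves the claim.

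Hence $\Phi=\log|\la_j/\la_i|-\log|n_2/n_1|$ is continuous along the segment from $M_F$ to $M_{F'}$. Dropping the factor $1-u_iu_j$ from $n$, its derivative is
\[
\dot\Phi=(\la_i\dot\la_j-\la_j\dot\la_i)\,\frac{n_1n_2-D\la_i\la_j}{\la_i\la_jn_1n_2}.
\]
The first factor and the denominator are positive. The numerator equals
\[
\alpha\gamma\la_i^2+2\beta\gamma\la_i\la_j+\beta\delta\la_j^2,
\]
which is non-negative because $\beta\gamma<\alpha\delta$. It vanishes identically only if $p=q=r$. In that case $u_i=\pm\rho$ and $j$ is determined by $i$, so this happens for at most two edges. But $\delta S$ has at least three edges. The increments of $\log|n_2/n_1|$ sum to zero, so the total increment of $\Phi$ is $2\theta(\delta S)$, and it is positive.
\end{proof}

\section{Topological arguments}\label{s:top}

\subsection{The space of weightings is connected}\label{s:conn}

Fix the rails and frames of a necklace without collars, with $N\ge5$ and no bead a single vertex. Let $\W$ be the space of admissibly weighted necklaces with these rails and frames. The rungs and the diagonals of the caps may vary, and absent edges are given weight zero.

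Let $\chi_m$ be the balanced weighting equal to $1$ on $T_mL_{m+1}$ and $R_mB_{m+1}$, and to $-1$ on the other two sides of frame $m$. Adding a positive multiple of $\chi_m$ increases $\theta(\delta S)$ for the cuts in (iii) that cross patch $m$, and leaves the other cuts unchanged. It also moves each double side of that frame towards its required sign.

We describe weighted ladders as follows. Lay the rungs in order along $\R$, the end rungs as half-lines and every other rung $e$ as an interval of length $|\theta(e)|$. Each rail then partitions $\R$ into intervals, one for each of its vertices. By balance, the length at an inner vertex is the total weight of its other edges. Conversely, two such partitions determine the rungs, and all their weights except those of the end rungs. So, once these lengths are given, the ladder is determined by the real \emph{offset} between the two partitions.

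\begin{lemma}\label{l:conn}
$\W$ is path connected.
\end{lemma}

\begin{proof}
Let $\W'\supset\W$ be defined by dropping (iii) and the conditions on double sides. Any path in $\W'$ with ends in $\W$ can be pushed into $\W$ by adding a large multiple of $\sum\chi_m$. So it suffices to show that $\W'$ is path connected.

Choose weighted non-crossing diagonals in each cap, positive weights on the rail edges that are not sides, and an offset for each bead. These choices form a path connected space. They leave an imbalance at each corner. If a corner lies on two frames, divide its imbalance arbitrarily between them.

The four sides of a frame can cancel exactly those imbalances whose alternating sum around the frame is zero. The contribution of the rungs of the patch to this alternating sum is an affine function of its offset, with slope $\pm2$. So the offset of each patch is determined, continuously, and the weights of its sides are determined up to a multiple of $\chi_m$. Every element of $\W'$ arises in this way.
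\end{proof}

\subsection{Existence}\label{s:exist}

Suppose that a mixed face $F$ of a generic polyhedron contains an arc of $H$. Add a new vertex on $H$, near that arc and just beyond $F$. This replaces $F$ by a cone over its boundary and inserts a vertex in the corresponding rail. The other rails and the frames do not change. We call this operation \emph{stacking}.

\begin{prop}\label{p:exist}
Let $\N$ be a necklace without collars, with $N\ge5$, in which some bead is not a single vertex. Then every admissible weighting of $\N$ is realized by a generic polyhedron with necklace $\N$.
\end{prop}

\begin{proof}
Suppose first that no bead is a single vertex. The realized points of $\W$ form an open set by Lemma~\ref{l:open}, and a closed set by Lemma~\ref{l:proper}. By Lemma~\ref{l:conn} and Propositions~\ref{p:neck} and~\ref{p:cut}, it is enough to find one generic polyhedron with the given rails and frames.

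Near each point $(m,m)$, place a tiny copy of the graph of a permutation. Use $3142$ if neither rail of bead $m$ is a single vertex, $312$ if only the upper rail is, $231$ if only the lower rail is, and $21$ if both are. Each of these is in convex position in the plane, and none of them splits. Adding a suitable affine function to $(x-m)(y-m)$ shows that every point lifts to a vertex of the convex hull. After a small perturbation we have a generic polyhedron whose vertices are the required corners. Stacking supplies the inner vertices.

In general, number the beads so that bead $k$ is not a single vertex. One at a time, replace each bead that is a single vertex $v$ by a rung $v^+v^-$ of weight zero. Attach the diagonals of the upper cap to $v^+$ and those of the lower cap to $v^-$.

In each of the two adjacent patches, the rail $\{v\}$ occupies all of $\R$ in the description of Section~\ref{s:conn}. Cut $\R$ at a point into a half-line for $v^+$ and one for $v^-$. This divides at most one rung into two, whose weights we take to add up to the old weight. If an end rung is divided, the new end rung absorbs the difference. The total weight received by $v^+$ is an affine function of the cutting point, with slope $\pm1$. Cut the first patch anywhere, and the second so that $v^+$ and $v^-$ are balanced.

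Call the resulting weighting $\hat\theta$. For $\varepsilon>0$, the weighting $\hat\theta+\varepsilon\sum\chi_m$ is admissible, so it is realized by the first case. Let $\varepsilon\to0$. The shrinking blocks are the new rungs, and the reduced graph is $\N$ with the given weights. Lemma~\ref{l:proper} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:angles}}

The angles are admissible by Propositions~\ref{p:neck} and~\ref{p:cut}. The map is continuous, it is injective by Lemma~\ref{l:unique}, and it is open by Lemma~\ref{l:open}. It is onto by Proposition~\ref{p:exist}, or by \cite{DMS} if all beads are single vertices. \qed

\section{Edges on the hyperboloid: proof of Theorem~\ref{t:H}}\label{s:null}

\subsection{Belts}

\begin{lemma}\label{l:belt}
Let $P$ be inscribed in $H$. The two non-null edges of any face in a belt have the same colour. Moreover, for each belt one of the following holds.
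\begin{enumerate}
\item The graph of $P$ is prismatic.
\item The belt has four faces, of alternating colours. In a suitable chart the vertices of $P$ lie in the square $[0,1]^2$, and the null edges of the belt lie in the interiors of its four sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the faces $F_s$ of the belt have supporting forms $\langle o_s,\cdot\rangle$, with $o_s$ null, and let $e_s=F_s\cap F_{s+1}$. The lines of $e_{s-1}$ and $e_s$ meet at $o_s$, which is outside both edges. So $c_s=\langle o_{s-1},o_{s+1}\rangle\ne0$, and each vertex of $e_s$ is $po_s+qo_{s+1}$ with $pq\neq0$. Pairing with $o_{s+2}$ and $o_{s-1}$ shows that $p$ has the sign of $c_{s+1}$ and $q$ the sign of $c_s$. Hence all pairs between $e_{s-1}$ and $e_s$ have the colour of $c_s$.

Suppose that all the $c_s$ have the same sign, say positive. Then $e_s$ lies in the interior of the segment $[o_s,o_{s+1}]$. These segments form a closed polygon in $H$, all of whose points define supporting forms. Along it the two factors $a$ and $b$ turn alternately, always in the same sense because $c_s>0$. So the polygon meets every line of $H$.

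Let $v$ be a vertex on none of the lines of the $e_s$. A line of $H$ through $v$ crosses the interior of some segment, and $\langle\cdot,v\rangle$ changes sign there, which is impossible. Similarly, if $e_s$ and $e_t$ shared a vertex, the other vertex $v$ of $e_s$ would give a sign change on $[o_t,o_{t+1}]$. So the $e_s$ are disjoint and contain all the vertices. This is (1).

Now suppose that both signs occur. If $c_s,c_{s+1}>0$, the vertices of $e_s$ pair non-negatively with all of $P$. If $c_t,c_{t+1}<0$, those of $e_t$ pair non-positively. These cannot both happen, since distinct null lines are not orthogonal. After exchanging the colours if necessary, there is an $s$ with $c_s<0<c_{s\pm1}$.

Write $o_s=a\otimes b$ and $\{o_{s-1},o_{s+1}\}=\{a'\otimes b,a\otimes b'\}$, and put $o=a'\otimes b'$. For every vertex $v$,
\[
\langle o,v\rangle\langle o_s,v\rangle=\langle o_{s-1},v\rangle\langle o_{s+1},v\rangle\ge0 .
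\]
For a vertex $v$ of $F_s$, $\langle o,v\rangle$ is a positive multiple of $\langle o,o_s\rangle=-c_s$. So $o$ supports $P$. Its plane contains $e_{s-2}$ and $e_{s+1}$, so it is the plane of both $F_{s-2}$ and $F_{s+2}$. The belt thus has four faces, of alternating colours. The tangent plane at $(a+a')\otimes(b+b')$ misses $P$, and putting it at infinity gives (2).
\end{proof}

\subsection{Necessity}

Let $P$ be inscribed in $H$, with a graph $\Gamma$ that is not prismatic. If $P$ has no belt, we may take it to be generic, by Lemma~\ref{l:perturb}. Then $\Gamma$ is an admissible necklace by Propositions~\ref{p:neck}, \ref{p:drum} and~\ref{p:cut}.

Otherwise, take the chart of Lemma~\ref{l:belt}(2) for one belt. After a reflection, some vertex on the bottom side of the square is to the left of some vertex on the top side. The eight vertices of the belt are then connected by red pairs. Hence no small perturbation of $P$ splits skewly.

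Apply Lemma~\ref{l:perturb}, choosing a blue face in each belt. By \eqref{e:flat} and Lemma~\ref{l:belt}, the null edges of a belt all acquire the same colour, and we choose it to be blue. We obtain a generic polyhedron with an admissibly weighted necklace.

Each belt gives a gap, whose frame has one corner on each former null edge. This frame is thus one of the two boundary cycles of the belt. Two faces of the belt are now entirely blue, and the other two are mixed. Suppose that the belt lay outside the patch of that gap. The blue faces would force both adjacent beads to be single rungs, and the mixed faces would force both caps of the necklace to be single edges. The outside of the frame would then be the only other patch. So in all cases the belt lies in a patch and runs along its frame.

The mixed faces of the belt are the first and last faces of the ladder of that patch. Its blue faces lie in the two caps of the patch. What remains inside the belt is again a patch, and the belt is its collar. Deleting the added diagonals affects balance only at vertices of collars, and changes no cut in (iii). So $\Gamma$ is an admissible necklace.

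\subsection{Nearly flat patches}

\begin{lemma}\label{l:patch}
Let $\theta$ be an admissible weighting of a patch with four distinct corners. Place $T,R$ on one branch of a hyperbola and $L,B$ on the other, so that $TLBR$ is a convex quadrilateral. Let $x$ be a projective parameter on the hyperbola. The inner vertices can be placed in order on the arcs $TR$ and $LB$ so that
\begin{equation}\label{e:lin}
\sum_j\frac{\theta_{ij}}{x_j-x_i}=0\quad\text{at every inner vertex } i .
\end{equation}
This solution is non-degenerate, and the patch is drawn as a subdivision of the quadrilateral into convex faces.
\end{lemma}

\begin{proof}
By balance, \eqref{e:lin} does not depend on the choice of parameter. Take $x=\pm e^s$ on the two branches. Then \eqref{e:lin} is the critical point equation of
\[
\sum_{\theta_{ij}>0}\theta_{ij}\log\sinh\frac{|s_i-s_j|}2+\sum_{\theta_{ij}<0}\theta_{ij}\log\cosh\frac{s_i-s_j}2 .
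\]
Each term is strictly concave in $s_i-s_j$, so the Hessian is negative definite when the corners are fixed. The function tends to $-\infty$ when a rail edge collapses. It therefore has a non-degenerate maximum. A chord joining the two branches does not cross either of them, which gives the last assertion.
\end{proof}

Suppose that the quadrilateral is a face of a polyhedron inscribed in $H$, with $x$ the first coordinate on $H$. For small $\varepsilon>0$, give the edges off the frame the multipliers $e^{2\varepsilon\theta}$. These determine the coefficients of \eqref{e:eq} at each inner vertex up to scale, and $w_{ij}=2\varepsilon\theta_{ij}+O(\varepsilon^2)$. By the implicit function theorem, \eqref{e:eq} has a solution near that of \eqref{e:lin}, with the $x$--coordinates of the corners fixed.

Equation \eqref{e:eq} says that the product of the transitions (c) around $i$ is trivial. So the transitions define matrices $M_F$ on the faces of the patch, and hence coordinates $y_i$, up to a common M\"obius map. We may choose this map so that the $y$--coordinates of $T$ and $B$ stay fixed. The resulting surface is close to the quadrilateral. By the signs of $\theta$, it is strictly convex along each interior edge. We call this \emph{bending in} the patch.

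\subsection{Sufficiency for necklaces}

Let $\Gamma$ be an admissible necklace. If it has no collars, use Theorem~\ref{t:angles}; the tetrahedron is trivial.

Otherwise, replace each collared patch, together with its collar, by a quadrilateral with at most one diagonal. The imbalances at its corners can be cancelled using the four sides and a diagonal of negative weight. Adding a large multiple of $\chi_m$ then restores (i) and (iii). We obtain an admissible necklace $\N_0$ without collars. Assume for now that it has at least five vertices. By Proposition~\ref{p:exist} it is realized by a polyhedron $P_0$.

Consider one of the replaced patches, and put its gap at infinity. We may assume that the vertices lie in $[0,1]^2$, with the corners $L,T,R,B$ in the interiors of the four sides. Then $P_0$ lies in the tetrahedron $\Delta$ spanned by the points of $H$ over the corners of the square.

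Each side of the square contains a vertex of $P_0$. So a supporting form that is negative at one corner of the square is positive at both adjacent corners. A supporting form that is not non-negative on $\Delta$ therefore has exactly one of two types:
\begin{itemize}
\item[I:] it is negative at $(0,1)$ or $(1,0)$, and positive at $(0,0)$ and $(1,1)$;
\item[II:] it is negative at $(0,0)$ or $(1,1)$, and positive at $(0,1)$ and $(1,0)$.
\end{itemize}
Every edge off the frame meets the interior of $\Delta$. By continuity, all faces on one side of the frame have the same type. The face containing the SW arc from $L$ to $B$ is negative below that arc, hence at $(0,0)$. So the patch has type II. Some face is negative at $(0,1)$, so all faces outside the patch have type I.

Add the points over $(0,0)$ and $(1,1)$ as new vertices. The faces outside the patch survive. The patch is replaced by four faces lying in the faces of $\Delta$. This can be done for all replaced patches at once, since the tangent planes at the corners of the other gaps are also positive at these two points.

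Now cut off the new ridge by the plane $x(1-y)+y(1-x)=\varepsilon$. This creates a quadrilateral face with vertices $(0,\varepsilon)$, $(1-\varepsilon,1)$, $(1,1-\varepsilon)$, $(\varepsilon,0)$ on $H$, surrounded by a collar. The patch that was inside the original collar is admissible, so we can bend it in. Its corners slide along the four sides of the square, so the faces of the collar stay planar. The result has graph $\Gamma$.

It remains to treat the case where $\N_0$ has four vertices. If $\Gamma$ has two collars, take for $P_0$ a tetrahedron with two beads that are single rungs. If it has one, the outside of its frame is a quadrilateral with at most one diagonal. Start from $\Delta$ and cut off the ridge over $(0,1),(1,0)$. Create the diagonal, if needed, by sliding one new vertex along its side of the square. Then proceed as above.

\subsection{Sufficiency for prismatic graphs}\label{s:prism}

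Suppose that the rails have odd length. Give the diagonals of the caps weight $1$ and the rungs weight $-t$. Balance determines the weights on the rails, and they are $t/2+O(1)$. For large $t$ this is an admissible drum, and Proposition~\ref{p:drum} reduces us to the previous case.

Suppose that the rails have length $2r$. On the hyperboloid $|w|^2-z^2=1$ in $\mathbb C\times\R$, take the $2r$ lines
\[
w=e^{i\pi s/r}\bigl(1+(-1)^siz\bigr).
\]
Consecutive lines belong to different rulings, so they are coplanar. For small $h$, the planes $z=\pm h$ cut them in the vertices of a combinatorial prism. To create a diagonal in a cap, rotate the plane of the face slightly about that diagonal on one side, and intersect the new plane with the lines. Doing this for all diagonals, along the dual trees of the two caps, gives $\Gamma$. This completes the proof of Theorem~\ref{t:H}. \qed

\section{The cone: proof of Theorem~\ref{t:C}}\label{s:cone}

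\subsection{Weights}

Let the apex be $o=(0,0,0,1)$. Write the other vertices as $v_i=\epsilon_i(1,t_i,t_i^2,h_i)$, with $\epsilon_i=\pm1$. A face is \emph{vertical} if its plane contains $o$. Any other face $F$ has supporting form $\delta_F(h-p_F(t))$, where $\delta_F=\pm1$ and $\deg p_F\le2$. Across an edge between two such faces, define $\theta_{ij}$ by
\begin{equation}\label{e:maxwell}
p_{F'}-p_F=\theta_{ij}\,\frac{(t-t_i)(t-t_j)}{t_j-t_i}.
\end{equation}
This is Maxwell's correspondence between liftings and stresses. The relations \eqref{e:maxwell} close up around $i$ exactly when $\theta$ is balanced at $i$ and satisfies \eqref{e:lin} there. Comparing the wedge product of the two supporting forms with $v_i\wedge v_j$ shows that, for a suitable orientation, $\theta_{ij}$ has the sign of $\epsilon_i\epsilon_j\delta_F\delta_{F'}$.

Suppose that $o$ is a vertex of $P$ or lies outside $P$. Projection from $o$ maps $P$ onto a convex polygon. The non-vertical faces with a given value of $\delta_F$ project to a subdivision of this polygon, with all vertices on a conic. If the $\epsilon_i$ are all equal, the subdivision is a cap.

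Otherwise the vertices lie on the two branches of a hyperbola. No edge crosses a branch. So the arc between two consecutive vertices of a branch lies in a single face, and these vertices are adjacent. The subdivision is therefore a patch, with one rail on each branch, and the weights \eqref{e:maxwell} show that it is admissible.

\subsection{Necessity}

\emph{The apex is a vertex.} Then it is adjacent exactly to the vertices over the corners of the polygon. If the subdivision is a cap, or a patch in which one rail is a single vertex, some vertex is adjacent to all the others.

Otherwise $\Gamma$ is a patch with its four corners joined to $o$. This is a drum, in which $o$ closes up the rail from $T$ to $R$ and the edge $LB$ closes up the other rail. Give $oT,oR$ positive weights and $oL,oB$ negative weights, with total zero. Their alternating sum can be chosen freely, so the sides of the frame can be weighted to balance the corners. Adding a large multiple of the weighting equal to $1$ on $TR,LB$ and to $-1$ on $TL,RB$ gives the standard signs. So (2) holds.

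\emph{The apex is not a vertex, and there is a belt.} If $o$ were in $P$, it would lie on two disjoint null edges. So $o\notin P$, and the faces of the belt project onto all the sides of the polygon. Hence $\Gamma$ consists of two subdivisions of the polygon, joined at corresponding corners. If these are caps, or patches with four corners, then (3) holds.

Otherwise they are two triangular patches, each with a rail that is a single vertex, say $u$ and $u'$. Then $\Gamma$ is a drum in which one rail is the edge $uu'$, traversed twice. Choose positive weights on the other rail and its cap, with equal totals in the two patches. Each vertex of that rail has exactly one rung, so balance determines the weights of the rungs, and then that of $uu'$. So (2) holds.

\emph{The apex is not a vertex, and there is no belt.} By Lemma~\ref{l:perturb} we may take $P$ generic, so that no face is vertical.

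If $o$ is in the interior of $P$, all the $\delta_F$ are equal and $\theta_{ij}$ has the sign of $\epsilon_i\epsilon_j$. Every line of $C$ meets $\partial P$ in two points. The proof of Proposition~\ref{p:drum} then shows that $\Gamma$ is an admissible drum.

If $o\notin P$ and the $\epsilon_i$ are all equal, then $P$ is strictly inscribed, and (1) holds by \cite{DMS}. If $o\notin P$ and both signs occur, then $\Gamma$ consists of two patches with a common frame. If a rail is a single vertex, that vertex is adjacent to all the others. If not, the two ladders form a closed ladder, and $\Gamma$ is a drum. The balanced weighting \eqref{e:maxwell} has the standard signs off the frame. As above, adding a large alternating weighting of the frame corrects the remaining signs. So (2) holds.

\subsection{Sufficiency}

Case (1) is in \cite{DMS}. Prismatic graphs are obtained as in Section~\ref{s:prism}, using lines of a cylinder. If a vertex is adjacent to all the others, the rest of $\Gamma$ is a cap. Lift this cap convexly to a cylinder in the same way, and place the remaining vertex at the apex.

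Given an admissible patch with four distinct corners, Lemma~\ref{l:patch} and \eqref{e:maxwell} lift it to a convex surface with vertices on $C$. The projections of the corners can be prescribed, and the surface can bulge in either direction. For a double patch, lift the two patches over the same quadrilateral, bulging in opposite directions. Move them apart, using the maps $h\mapsto h\pm ct$, where $t=0,\infty$ are the points at infinity of the hyperbola. Their convex hull has graph $\Gamma$.

Finally, let $\Gamma$ be an admissible drum with at least five vertices. Choose a quadrilateral in its ladder, with at most one diagonal, as in Proposition~\ref{p:drum}. The complement of this quadrilateral is an admissible patch with an inner vertex. Lift it, with the given weights.

The convex hull of the lift is generic. It consists of this surface and of a quadrilateral with at most one diagonal. Its weights \eqref{e:maxwell} are balanced, and agree with the given ones on the interior edges of the patch. In both $\Gamma$ and the hull, a diagonal of the quadrilateral has negative weight. So in both, the alternating sum of the balance equations at the four corners determines whether there is a diagonal, and which one. The hull therefore has graph $\Gamma$. \qed

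\appendix
\section{Two examples}\label{s:ex}

The cube with one face divided by a diagonal is prismatic, so it can be inscribed in $H$ and in $C$. It cannot be inscribed in the sphere, even non-strictly. Indeed, by Miquel's theorem, if five faces of a cube with vertices on the sphere are planar, then so is the sixth.

For a simplicial example, lift the points $L=(0,2)$, $B=(1,0)$, $T=(2,3)$, $R=(3,1)$ to $z=xy$. All four faces of this tetrahedron are mixed. Their arcs join the pairs $LB$, $TR$, $LT$, $BR$, and their third vertices are $T,B,R,L$ respectively. Stack a vertex on each arc, and then on each of the eight new arcs. The result has $16$ vertices and is inscribed in $H$. Each original face now contains a path of three new vertices. The only original vertex adjacent to all three is the third vertex of that face.

This graph is not realized by a polyhedron strictly inscribed in the sphere. By \cite{Riv}, the exterior angles of such a polyhedron are positive, and sum to $2\pi$ at each vertex and to more than $2\pi$ on every other minimal cut. The cuts around the four paths would carry more than $8\pi$, while the four original vertices provide at most $8\pi$.

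No vertex is adjacent to all the others. Nor is the graph a drum. In a drum, every vertex has a neighbour on the other rail. This forces each rail to contain two original vertices, so each rail passes through at most two of the four paths. Hence each path lies entirely on one rail, and the two original vertices of that rail lie on its face. The remaining vertex of the face must be adjacent to the whole path, so it is the third vertex. Thus $\{L,B\}$ and $\{L,T\}$ would each be the set of original vertices of a rail, which is absurd.

By \cite{CS} and Theorem~\ref{t:C}, the hyperboloid is the only irreducible quadric in which this graph can be inscribed.

\end{document}
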